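\documentclass[12pt,leqno]{article}

\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{exchange}{The Exchange Property}
\newtheorem*{subword}{The Subword Property}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\F}{\mathscr{F}}
\newcommand{\om}{\omega}
\newcommand{\sort}{\mathsf{sort}_\om}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\leqR}{\leq_{\mathsf R}}
\newcommand{\leqB}{\leq_{\mathsf B}}

\title{A Monotone Test for Sorted Words\\ in a Coxeter Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\om$ be a finite or semi-infinite word in the generators of a Coxeter group. Armstrong proved that the lexicographically first reduced subwords of $\om$---the {\sf $\om$-sorted} words---form a supersolvable antimatroid, and hence a supersolvable join-distributive lattice. We give a short proof. We show that a subword is sorted exactly when each of its letters passes a certain test, and that inserting more letters can never cause a letter to fail. The antimatroid axiom follows at once.

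We also recover the position of this lattice between the weak and Bruhat orders, its invariance under commutations, and its maximality.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple explanation for a theorem of Armstrong \cite{armstrong} about reduced words. Fix any Coxeter system $(W,S)$ and a finite or semi-infinite word $\om=(\om_1,\om_2,\ldots)$ in the generators, not necessarily reduced. We regard a subword of $\om$ as a finite set of positions, and we write $W_\om$ for the set of products of subwords. Among the reduced subwords with a given product, the lexicographically first is called {\sf $\om$-sorted}. Inclusion of sorted subwords defines the {\sf $\om$-sorting order} on $W_\om$. The main theorem of \cite{armstrong} is the following.

\begin{quote}
The $\om$-sorted subwords form a {\sf supersolvable antimatroid}. That is, the empty word is sorted, and if $A$ and $B$ are sorted and $x$ is the first position of $B$ missing from $A$, then $A\cup\{x\}$ is sorted.
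\end{quote}

It follows that the sorting order is a supersolvable join-distributive lattice, graded by Coxeter length.

The difficulty is that inserting a letter in the middle of a word changes the product of every segment containing it, so there is no visible reason for the new word to be reduced, let alone lexicographically first. We avoid this by replacing the product of a word with the {\em set of products of all its subwords}, which can only grow when a letter is inserted. Call a position $x\in A$ {\sf productive} in $A$ if the letters of $A$ up to and including $x$ have a subword whose product is not the product of any subword of $(\om_1,\ldots,\om_{x-1})$. Our one lemma on sorted words says:

\begin{quote}
A subword is $\om$-sorted if and only if all of its positions are productive.
\end{quote}

The theorem is now immediate. In $A\cup\{x\}$ the old positions are productive because they were productive in $A$, and $x$ is productive because it was productive in $B$.

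Armstrong's proof \cite[Theorem 4.4]{armstrong} first analyzes a sorting algorithm to obtain a descent criterion. It then shows separately that the parts of $A\cup\{x\}$ ending and beginning at $x$ are reduced, glues them by means of \cite[Lemma 2.2.10]{BB}, and finally checks lexicographic minimality. This takes the Exchange and Subword properties several times and the Lifting property twice. Our proof uses Exchange once and Subword once, and nothing else about Coxeter groups beyond the fact that a generator changes length by one.

Oppermann, Reiten and Thomas \cite[Section 13]{ORT} gave a different proof for special words, coming from Dynkin quivers, by identifying sorted words with quotient-closed subcategories. Enomoto \cite{enomoto} has recently extended that identification to representation-directed algebras. We know of no earlier proof for arbitrary $W$ and $\om$ other than Armstrong's. The precedents for the ingredients of our lemma are discussed in Section \ref{sec:earlier}.

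Section \ref{sec:antimatroids} defines supersolvable antimatroids and derives their lattice properties. Section \ref{sec:sorted} proves the productivity test, Lemma \ref{lem:test}. In Section \ref{sec:order} we deduce the main theorem, Theorem \ref{th:main}, and then the other general properties of the sorting order. The complete proof of the main theorem consists of Lemma \ref{lem:test} and the few lines following Theorem \ref{th:main}. Finite and semi-infinite words are treated together throughout.

\section{Antimatroids and Lattices}
\label{sec:antimatroids}

The definition and lemma of this section come from \cite{armstrong}, which builds on work of Edelman \cite{edelman} and Stanley \cite{stanley}. We include a direct proof in order to be self-contained. For more on these structures see \cite{KLS,BD}.

Let $E$ be $\{1,\ldots,m\}$ or $\{1,2,3,\ldots\}$. For $A\subseteq E$ we write $A_{\leq k}:=\{a\in A:a\leq k\}$, and we define $A_{>k}$ and $A_{\geq k}$ similarly.

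\begin{definition}
\label{def:antimatroid}
Let $\F$ be a family of finite subsets of $E$, called {\sf feasible} sets. It is a {\sf supersolvable antimatroid} if $\emptyset\in\F$ and
\begin{equation*}
A,B\in\F,\quad B\not\subseteq A\quad\Longrightarrow\quad A\cup\{\min(B\setminus A)\}\in\F.
\end{equation*}
\end{definition}

Applying this axiom repeatedly adds the elements of $B\setminus A$ to $A$ in increasing order. Hence
\begin{equation}
\label{eq:unions}
A\cup B_{\leq k}\in\F\qquad\text{for all } A,B\in\F \text{ and } k\geq 0.
\end{equation}
In particular, $\F$ is closed under finite unions and under truncation.

Consider a lattice whose intervals are finite. It is {\sf join-distributive} if the interval from any element to the join of finitely many of its upper covers is boolean. It is {\sf supersolvable} if every interval has a maximal chain which, together with any other maximal chain of that interval, generates a distributive sublattice.

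\begin{lemma}
\label{lem:lattice}
Under inclusion, a supersolvable antimatroid $\F$ is a supersolvable join-distributive lattice, graded by cardinality.
\end{lemma}

\begin{proof}
By \eqref{eq:unions} the join of $A$ and $B$ is $A\cup B$, and their meet is the union of the finitely many feasible subsets of $A\cap B$. By the axiom, every cover adds a single element. If $A\cup\{x_1\},\ldots,A\cup\{x_r\}$ cover $A$, then every set between $A$ and $A\cup\{x_1,\ldots,x_r\}$ is a union of feasible sets, so this interval is boolean.

In an interval $[A,B]$, the sets $M_k:=A\cup B_{\leq k}$ form a maximal chain. Let $C$ range over any other maximal chain. The sets $C\cap M_k=A\cup C_{\leq k}$ are feasible by \eqref{eq:unions}, they include both chains, and they are closed under intersection. Their nonempty unions therefore form a family of feasible sets closed under union and intersection. This is a distributive sublattice containing both chains.
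\end{proof}

\section{Sorted Words in a Coxeter Group}
\label{sec:sorted}

From now on $(W,S)$ is a Coxeter system with length function $\ell$, and $\om$ is a word in $S$ with set of positions $E$.

\subsection{Subword Products}

For a finite set $A=\{a_1<\cdots<a_k\}\subseteq E$ we put $\pr{A}:=\om_{a_1}\cdots\om_{a_k}$, and we call $A$ {\sf reduced} if $\ell(\pr{A})=k$. A generator $s$ is a {\sf left descent} of $w$ if $\ell(sw)=\ell(w)-1$. Otherwise $\ell(sw)=\ell(w)+1$.

\begin{definition}
A finite set $A\subseteq E$ is {\sf sorted} if it is reduced and if, for every other reduced set $C$ with $\pr{C}=\pr{A}$, the first position at which $A$ and $C$ differ belongs to $A$.
\end{definition}

Clearly two different sorted sets cannot have the same product. The set of {\sf subword products} of $A$ is
\begin{equation*}
W_A:=\{\pr{C}:C\subseteq A\}=\{1,\om_{a_1}\}\{1,\om_{a_2}\}\cdots\{1,\om_{a_k}\},
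\end{equation*}
where the right side is a product of subsets of $W$. We abbreviate $W_{<x}:=W_{\{1,\ldots,x-1\}}$.

We need two textbook facts, found in \cite[Theorems 1.5.1 and 2.2.2]{BB}.

\begin{exchange}
If $s$ is a left descent of $w$, then any reduced word for $w$ becomes a word for $sw$ upon deleting a suitable letter.
\end{exchange}

\begin{subword}
Any two reduced words for the same element have the same set of subword products.
\end{subword}

(This common set is the lower Bruhat interval of the element. The form stated here also follows directly from the fact that the two words are connected by braid moves \cite[Theorem 3.3.1]{BB}: the subword products of either side of a braid relation make up the whole dihedral subgroup.)

\subsection{The Productivity Test}

\begin{definition}
A position $x\in A$ is {\sf productive} in $A$ if $W_{A_{\leq x}}\not\subseteq W_{<x}$.
\end{definition}

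\begin{lemma}
\label{lem:test}
For a finite set $A\subseteq E$, the following are equivalent.
\begin{enumerate}
\item[\rm (a)] Every $x\in A$ is productive in $A$.
\item[\rm (b)] There is no $j\in E$ such that $\om_j$ is a left descent of $\pr{A_{>j}}$.
\item[\rm (c)] $A$ is sorted.
\end{enumerate}
Moreover, every $u\in W_\om$ is the product of a sorted set.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Suppose that (b) fails, and take the largest $j$ at which it fails; there is one, since any such $j$ is less than $\max A$. By maximality, each letter of $A_{>j}$, read from right to left, increases the length. So $A_{>j}$ is reduced, and Exchange gives $x\in A_{>j}$ with $\om_j\pr{A_{>j}}=\pr{A_{>j}\setminus\{x\}}$. Put $M:=\{a\in A:j<a<x\}$. Cancelling the letters after $x$, we get
\begin{equation*}
\pr{M}\,\om_x=\om_j\,\pr{M}.
\end{equation*}
The word on the left is a prefix of $A_{>j}$, so it is reduced. The word on the right has equally many letters, so it is reduced too. The Subword property gives $W_{M\cup\{x\}}=\{1,\om_j\}W_M$. Since $\{1,\om_j\}\{1,\om_j\}=\{1,\om_j\}$, we conclude that
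\begin{equation*}
W_{A_{\leq x}}=W_{A_{\leq j}}\,\{1,\om_j\}\,W_M\ \subseteq\ W_{<j}\,\{1,\om_j\}\,W_M\ \subseteq\ W_{<x}.
\end{equation*}
Thus $x$ is not productive.

(b)$\Rightarrow$(c). Condition (b) for $j\in A$ says that $A$ is reduced. Let $C\neq A$ be reduced with the same product, and let $j$ be the first position at which they differ. If $j\in C$, then $\pr{A_{>j}}=\pr{C_{\geq j}}$ has a reduced word beginning with $\om_j$, contrary to (b). So $j\in A$.

(c)$\Rightarrow$(a). Given $u\in W_\om$, choose among all finite sets with product $u$ a set $C$ that minimizes $\sum_{c\in C}2^c$. If we had $\pr{C_{\leq x}}\in W_{<x}$ for some $x\in C$, then we could replace $C_{\leq x}$ by a subset of $\{1,\ldots,x-1\}$ with the same product, and this would lower the sum. Hence $C$ satisfies (a), and so $C$ is sorted by the first two implications. This proves the last assertion. If $A$ is sorted, take $u=\pr{A}$. Then $A=C$ by uniqueness, so $A$ satisfies (a).
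\end{proof}

We write $\sort(u)$ for the unique sorted set with product $u\in W_\om$.

\begin{example}
\label{ex:S3}
Let $W=\mathfrak{S}_3$ and $\om=(s,t,s)$. Then $W_{<1}=\{1\}$, $W_{<2}=\{1,s\}$ and $W_{<3}=\{1,s,t,st\}$. Positions $1$ and $2$ are productive in any set containing them, while position $3$ is productive exactly when position $2$ is present to form $ts$. So the sorted sets are
\begin{equation*}
\emptyset,\quad\{1\},\quad\{2\},\quad\{1,2\},\quad\{2,3\},\quad\{1,2,3\}.
\end{equation*}
\end{example}

\subsection{Remark---Earlier Descriptions}
\label{sec:earlier}

The equivalence of (b) and (c) is known. It is essentially the descent criterion of \cite[Section 3]{armstrong}, and (b) is the mirror image of the definition of a {\sf positive subexpression} of Marsh and Rietsch \cite[Definition 3.4]{MR}. See also \cite[Section 7]{enomoto}.

The last step of the proof shows that the subword which starts as early as possible also finishes as early as possible. For finite $W$ this is a known property of the greedy facets of a subword complex; see Pilaud \cite{pilaud} and Pilaud and Stump \cite{PS}.

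The set $W_A$ is the Bruhat interval below the Demazure product $\delta(A)$ \cite[Lemma 3.4]{KM}, so (a) can be written as
\begin{equation*}
\delta(A_{\leq x})\not\leqB\delta(\{1,\ldots,x-1\})\qquad\text{for all }x\in A.
\end{equation*}
Armstrong and Hersh \cite{AH} studied the order-preserving map $\delta$ in connection with sorting orders. Finally, the principle that monotone conditions for admitting an element define an antimatroid is standard \cite{KLS}. What we contribute is condition (a), which as far as we know is new, and the observation that it puts sorted words under this principle.

\section{The Sorting Order}
\label{sec:order}

For $u,w\in W_\om$ we write $u\leq_\om w$ when $\sort(u)\subseteq\sort(w)$. All of the results in this section are due to Armstrong \cite{armstrong}.

\subsection{The Main Theorem}

\begin{theorem}
\label{th:main}
For any Coxeter system $(W,S)$ and any finite or semi-infinite word $\om$ in $S$, the sorted sets form a supersolvable antimatroid.
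\end{theorem}

\begin{proof}
The empty set is sorted. Let $A$ and $B$ be sorted with $B\not\subseteq A$, and put $x:=\min(B\setminus A)$ and $D:=A\cup\{x\}$. Then
\begin{equation*}
B_{\leq x}\subseteq D_{\leq x}\qquad\text{and}\qquad A_{\leq y}\subseteq D_{\leq y}\quad\text{for all }y\in A.
\end{equation*}
Enlarging a set can only enlarge its set of subword products. By Lemma \ref{lem:test}, $x$ is productive in $B$ and each $y\in A$ is productive in $A$, so all of these positions are productive in $D$. By Lemma \ref{lem:test} again, $D$ is sorted.
\end{proof}

Since $\sort(u)$ has $\ell(u)$ elements, Lemma \ref{lem:lattice} gives the lattice form of the theorem.

\begin{corollary}
The poset $(W_\om,\leq_\om)$ is a supersolvable join-distributive lattice with rank function $\ell$.
\end{corollary}

\subsection{Comparison with the Weak and Bruhat Orders}

We write $u\leqR w$ (right {\sf weak order}) if some reduced word for $w$ has a prefix with product $u$, and $u\leqB w$ ({\sf Bruhat order}) if some reduced word for $w$ has a reduced subword with product $u$.

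\begin{proposition}
For $u,w\in W_\om$ we have
\begin{equation*}
u\leqR w\quad\Longrightarrow\quad u\leq_\om w\quad\Longrightarrow\quad u\leqB w.
\end{equation*}
\end{proposition}

\begin{proof}
The second implication holds by definition. For the first, it suffices to show that if $w\in W_\om$ and $w=us$ with $s\in S$ and $\ell(w)=\ell(u)+1$, then $u\in W_\om$ and $u\leq_\om w$.

Let $A=\sort(w)$. Exchange, applied to $w^{-1}$, gives $x\in A$ such that $D:=A\setminus\{x\}$ is reduced with product $u$. We check that $D$ inherits condition (b) from $A$. For $j\geq x$ we have $D_{>j}=A_{>j}$. For $j<x$ put $v:=\pr{D_{>j}}$, so that $\pr{A_{>j}}=vs$ and $\ell(vs)=\ell(v)+1$. If $\om_j$ were a left descent of $v$, then $\ell(\om_jvs)\leq\ell(v)<\ell(vs)$, contradicting (b) for $A$. Hence $D=\sort(u)$.
\end{proof}

In general neither implication can be reversed. In Example \ref{ex:S3} we have $t\leq_\om st$ but $t\not\leqR st$, and $s\leqB ts$ but $s\not\leq_\om ts$.

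\subsection{Changing the Word}

A semi-infinite word is called reduced if all of its finite prefixes are reduced.

\begin{proposition}
The word $\om$ has a reduced subword, possibly infinite, which defines the same sorting order. Swapping two adjacent commuting letters of $\om$ does not change the sorting order.
\end{proposition}

\begin{proof}
Let $U$ be the union of all sorted sets. Each $U_{\leq k}$ is a finite union of truncations of sorted sets, so it is sorted by \eqref{eq:unions}, and therefore reduced. Deleting the positions outside $U$ removes no sorted set, so it changes neither $W_\om$ nor the map $\sort$.

Now let $s=\om_i$ and $t=\om_{i+1}$ be distinct and commuting. If $t$ is not a left descent of $v\in W$, then $s$ is a left descent of $tv$ exactly when it is a left descent of $v$. Indeed, if $\ell(sv)<\ell(v)$ then $\ell(stv)=\ell(tsv)\leq\ell(v)<\ell(tv)$. For the converse, apply Exchange to $t$ followed by a reduced word for $v$. The deleted letter is not the first, since $s\neq t$, and cancelling $t$ shows that $\ell(sv)<\ell(v)$.

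Thus condition (b) at the two positions $i$ and $i+1$ says just that neither $s$ nor $t$ is a left descent of $\pr{A_{>i+1}}$. This is unchanged if we swap the two letters and apply the transposition $(i,i+1)$ to $A$, and so is condition (b) at every other position. The transposition therefore matches the sorted sets of the two words, preserving products and inclusions.
\end{proof}

\subsection{Remark---Maximality}

For completeness we recall why adding Bruhat covers to a sorting order destroys the lattice property. The argument is Armstrong's, and it applies to any supersolvable antimatroid.

\begin{proposition}
Let $\F$ be a supersolvable antimatroid. Enlarge its inclusion order by adding a nonempty collection of covers $A\prec B$, each with $|B|=|A|+1$ and $A\not\subseteq B$. The resulting poset is not a lattice.
\end{proposition}

\begin{proof}
Choose a new cover $A\prec B$ with $|A|$ minimal, and let $x=\min(B\setminus A)$. The distinct feasible sets $B$ and $A\cup\{x\}$ both cover $A$, so in a lattice their meet would be $A$. Both contain the feasible set $B_{\leq x}$, which would then lie below $A$. By minimality a chain of covers ending at $A$ uses no new cover, so $B_{\leq x}\subseteq A$. This contradicts $x\notin A$.
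\end{proof}

\end{document}
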